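\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\sect}[2]{\bigskip\addcontentsline{toc}{section}{#1. #2}%
\textbf{\S #1. #2}\stepcounter{section}\bigskip}

\begin{document}

\title{Mitchell's Theorem via Walks on Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
Primary 03E35, 03E40; Secondary 03E05.}

\thanks{\emph{Key words and phrases.} Approachability ideal, side conditions,
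walks on ordinals, greatly Mahlo cardinal.}

\begin{abstract}
We give a short and self-contained proof of Mitchell's theorem: if a greatly Mahlo
cardinal is consistent, then it is consistent that every subset of
$\omega_2 \cap \cof(\omega_1)$ in $I[\omega_2]$ is nonstationary.
The forcing has $\kappa^+$ coordinates, each carrying a simple side condition
in $V_\kappa$. Walks along a $\Box_\kappa$-sequence are used to distribute
finitely many countable models over these coordinates.
\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textbf{Introduction}
\end{center}

\bigskip

Let $\vec a = \langle a_i : i < \omega_2 \rangle$ list bounded subsets of $\omega_2$.
A limit ordinal $\alpha < \omega_2$ is \emph{approachable} with respect to $\vec a$ if some
club subset of $\alpha$ of order type $\cf(\alpha)$ has all of its proper initial segments in
$\{ a_i : i < \alpha \}$. Write $S_{\vec a}$ for the set of these ordinals.
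The approachability ideal $I[\omega_2]$ consists of the sets which are contained in some
$S_{\vec a}$ apart from a nonstationary set.

The set $\omega_2 \cap \cof(\omega)$ always belongs to $I[\omega_2]$.
Shelah \cite{shelah} asked whether the ideal can fail to contain a stationary subset of
$\omega_2 \cap \cof(\omega_1)$. Mitchell \cite{mitchell} showed that it can, starting from a
greatly Mahlo cardinal $\kappa$. By a result of Shelah this hypothesis is optimal; see
\cite[Theorem 13]{mitchellweak}.

Mitchell's forcing turns $\kappa$ into $\omega_2$ while adding $\kappa^+$ many clubs, with
countable models as side conditions. This method goes back to Todor\v{c}evi\'{c} \cite{todor}.
It was adapted to adding one club in $\omega_2$ by Friedman \cite{friedman} and Mitchell, and
general frameworks for it were later given by Neeman \cite{neeman} and Krueger \cite{adequate}.
Gilton and Krueger \cite{gk} reproved Mitchell's theorem in Krueger's framework of adequate sets.
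Mohammadpour and Veli\v{c}kovi\'{c} \cite{mv} obtained its conclusion, and more, by forcing with
virtual models, but they assume a supercompact cardinal with an inaccessible above it.

Most of the work in these proofs comes from the passage from one club to $\kappa^+$ many.
In order to preserve $\kappa$, a single condition must be able to put an ordinal into uncountably
many of the clubs. Such a condition can belong to a countable model $M$ and still act at
coordinates outside $M$, where other models may obstruct it. In addition, whatever the other
models do at the coordinates in $M$ has to be recorded by a condition in $M$.
Gilton and Krueger meet these demands with a coherent filtration of $\kappa^+$, simple models,
canonical models, and Mitchell's proxies.

The goal of this paper is a proof from the optimal hypothesis which needs none of those devices.
It rests on two ideas. First, at a coordinate $\sigma$ outside $M$, the master condition for $M$
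puts in, ahead of time, every ordinal which a condition in $M$ could put there. These ordinals form
a tail of $M \cap \kappa$. No amalgamation is then needed at $\sigma$, and two conditions are
amalgamated by taking their union. Secondly, what a model does at $\sigma$ is computed by a
one-line rule from the walk down to $\sigma$ along a $\Box_\kappa$-sequence. The rule has the same
form after each step of the walk. As a result, one short induction, Lemma \ref{decompose}, shows
that the trace of a condition on a model is described by finitely many objects in that model.
This lemma does the work of the proxy construction.

The overall strategy is Mitchell's. It includes shooting clubs through the Mahlo hierarchy, the use
of $\Box_\kappa$, strongly generic conditions, and the final argument, which is his proof of the
approximation property from the fact that restrictions commute with meets.
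Part I is a variant of the Friedman--Mitchell forcing for one club. The term \emph{adequate} is
borrowed from \cite{adequate}, and Definition \ref{local}(2) takes the place of Mitchell's fences
and of the remainder points of \cite{gk}. Letting a countable model constrain coordinates which it
does not contain is a feature of both \cite{gk} and \cite{mv}, and a product with a shared side
condition appears in \cite{maximal}. Proposition \ref{regular} and Lemma \ref{closure} follow
Section 16 of \cite{gk}. Walks and the function $\rho_0$ are due to Todor\v{c}evi\'{c}, and
Lemma \ref{decompose} is a form of his finite decomposition of $\rho_0$ along the full lower trace
\cite{walks}. We use no lemma from any of these works.

\bigskip

Part I treats a single coordinate, Part II distributes models over $\kappa^+$ coordinates, and
Part III proves the theorem. The reader needs only the $\Delta$-system lemma and the basic facts
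about forcing and proper forcing. We write $\lim(a)$ for the set of limit points of a set of
ordinals $a$. Unions and inclusions of ordered pairs are taken componentwise, and those of
functions are taken pointwise.

\bigskip

\part{Side conditions at one coordinate}

\sect{1}{Adequate sets}

We begin with the way in which two countable models are allowed to intersect.

\begin{notation}
Throughout the paper, $\kappa$ is inaccessible and $\lhd$ is a well-ordering of $V_\kappa$.
Let $\X$ be the set of countable elementary substructures of $(V_\kappa,\in,\lhd)$.
Let $\Y$ be the set of elementary substructures of the form $V_\alpha$, where $\alpha < \kappa$
is inaccessible.
\end{notation}

Since there are definable Skolem functions, $X \cap N \in \X$ whenever $X \in \X \cup \Y$ and
$N \in \X$. The following consequences of elementarity, for $M \in \X$, will be used without comment.
\begin{itemize}
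\item Every countable member of $M$ is a subset of $M$.
\item If $\beta \notin M$ and $\gamma = \min((M \cap \kappa) \setminus \beta)$, then
$\cf(\gamma) > \omega$.
\item If $\gamma \in (M \cap \kappa) \cup \{\kappa\}$, $\cf(\gamma) > \omega$, and $a \in M$ is
countable, then $a \cap V_\gamma \in M \cap V_\gamma$.
\end{itemize}

\begin{definition}
An \emph{initial part} of $M \in \X$ is a set $M \cap V_\gamma$, where $\gamma \le \kappa$ and
$\cf(\gamma) > \omega$. A finite set $A \subseteq \X$ is \emph{adequate} if for all $M$ and $N$
in $A$, the set $M \cap N$ is either a member of $M$ or an initial part of $M$.
\end{definition}

In an initial part $M \cap V_\gamma$ we can take $\gamma \in M \cup \{\kappa\}$, and we always do so.
If $A$ is adequate and $A \in N \in \X$, then clearly $A \cup \{N\}$ is adequate.

\begin{notation}
For $X \in \X \cup \Y$ and $N \in \X$, say that $N$ is \emph{low} for $X$ if $X \cap N \in X$, and
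\emph{high} for $X$ otherwise. For a finite set $A \subseteq \X$, let
$$
A | X := \{ X \cap N : N \in A, \ N \text{ is low for } X \}.
$$
\end{notation}

Suppose that $A$ is adequate, $X \in A \cup \Y$, and $N \in A$. No set is a member of itself, so
we have the following alternatives.
\begin{itemize}
\item If $N$ is low for $X$, then $X \cap N$ is an initial part of $N$.
\item If $N$ is high for $X$, then $X$ is countable and $X \cap N$ is an initial part of $X$.
\end{itemize}

\begin{proposition}\label{adequate}
Let $A$ be adequate and $X \in A \cup \Y$. Then $A|X$ is an adequate set in $X$.
If $B \in X$ is adequate and $A|X \subseteq B$, then $A \cup B$ is adequate.
\end{proposition}

\begin{proof}
Let $N$ and $N'$ in $A$ be low for $X$. Put $W := X \cap N$ and $W' := X \cap N'$, and write
$W = N \cap V_\gamma$. Then $W \cap W' = (N \cap N') \cap V_\gamma$.
If $N \cap N' \in N$, then this set belongs to $N \cap V_\gamma = W$.
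If $N \cap N'$ is an initial part of $N$, then this set is an initial part of $W$.
So $A|X$ is adequate, and it belongs to $X$ because it is a finite subset of $X$.

Now let $K \in B$ and $N \in A$. Note that $K \subseteq X$.
If $N$ is low, then $W := X \cap N$ is in $B$ and $K \cap N = K \cap W$.
Members and initial parts of $W$ are members and initial parts of $N$, respectively, so
$\{K,N\}$ is adequate because $\{K,W\}$ is.
If $N$ is high, write $X \cap N = X \cap V_\gamma$. Then $K \cap N = K \cap V_\gamma$ is an
initial part of $K$, and it is a member of $X \cap V_\gamma \subseteq N$.
\end{proof}

\sect{2}{Local conditions}

At one coordinate, a condition consists of an adequate set $A$ and a countable set of ordinals $Z$.
We are given a set $S \subseteq \kappa$. A model in $A$ will keep $Z$ bounded below each of its
ordinals of uncountable cofinality, except for those in $Z \cap S$.

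Given $M \in \X \cup \Y$, $\gamma \in M \cap \kappa$, and any set $W$, we say that
$M$ \emph{bounds $W$ at $\gamma$} if $W \cap \gamma \subseteq \beta$ for some $\beta \in M \cap \gamma$.

\begin{definition}\label{local}
Let $S \subseteq \kappa$. A \emph{local condition for $S$} is a pair $(A,Z)$, where $A$ is adequate
and $Z$ is a countable subset of $\kappa$, such that for all $M \in A$:
\begin{enumerate}
\item $Z \cap M \in M$;
\item if $\gamma \in M \cap \kappa$, $\cf(\gamma) > \omega$, and $\gamma \notin Z \cap S$, then
$M$ bounds $Z$ at $\gamma$, and $M$ bounds $N$ at $\gamma$ for every $N \in A$ with $\gamma \notin N$.
\end{enumerate}
The \emph{nodes} of $(A,Z)$ are the members of $A$ and the sets $V_\alpha \in \Y$ with
$\alpha \in Z \cap S$.
\end{definition}

We do not require that $Z \subseteq S$. In particular, $(\emptyset,Z)$ is a local condition for every
countable $Z \subseteq \kappa$.

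For any finite $A \subseteq \X$, any $Z \subseteq \kappa$, and $X \in \X \cup \Y$, let
$$
(A,Z)|X := (A|X, \, Z \cap X).
$$
This operation commutes with finite unions.

\begin{proposition}\label{amalgam}
Let $X$ be a node of a local condition $(A,Z)$ for $S$. Then $(A,Z)|X$ is a local condition for $S$
which belongs to $X$. If $(B,Y) \in X$ is a local condition for $S$ and $(A,Z)|X \subseteq (B,Y)$,
then $(A \cup B, Z \cup Y)$ is a local condition for $S$.
\end{proposition}

\begin{proof}
Adequacy is given by Proposition \ref{adequate} in both statements.

We have $Z \cap X \in X$, by (1) if $X \in A$ and trivially if $X \in \Y$.
Consider $W = X \cap N$ in $A|X$, and write $W = N \cap V_{\gamma_0}$.
Then $Z \cap W = (Z \cap N) \cap V_{\gamma_0} \in W$, which gives (1).
If $\gamma \in W \cap \kappa$, then $W \cap \gamma = N \cap \gamma$, so $W$ bounds at $\gamma$
whatever $N$ does. Also $\gamma \in X$, so $\gamma \notin Z \cap X \cap S$ implies
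$\gamma \notin Z \cap S$, and $\gamma \notin X \cap N'$ implies $\gamma \notin N'$. This gives (2).

We turn to the union, beginning with (1). If $K \in B$, then $Z \cap K \subseteq Z \cap X \subseteq Y$,
so $(Z \cup Y) \cap K = Y \cap K \in K$. If $N \in A$, it suffices to show that $Y \cap N \in N$.
As $Y \subseteq X$, we have $Y \cap N = Y \cap (X \cap N)$. If $N$ is low, then $X \cap N \in B$, so
this set belongs to $X \cap N$. If $N$ is high and $X \cap N = X \cap V_{\gamma_0}$, then this set
is $Y \cap V_{\gamma_0}$, which again belongs to $X \cap N$.

For (2), fix $\gamma < \kappa$ of uncountable cofinality with $\gamma \notin (Z \cup Y) \cap S$.
There are two cases which are not covered by the hypotheses.

\bigskip

\emph{Case 1:} $\gamma \in N \in A$, and $W$ is either $Y$ or a model in $B$ with $\gamma \notin W$.
We show that $N$ bounds $W$ at $\gamma$. Note that $W \in X$ and $W \subseteq X$.

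Suppose that $\gamma \notin X$. It is enough to see that $N$ bounds $X$ at $\gamma$.
If $X \in A$, this is (2). If $X = V_\alpha$, then $\alpha < \gamma$ because $\alpha \in Z \cap S$,
and $N$ bounds at $\gamma$ the set $Z$, which contains $\alpha$.

Suppose that $\gamma \in X$. If $N$ is low, then $\gamma \in X \cap N \in B$, so $X \cap N$ bounds $W$
at $\gamma$, and hence so does $N$. If $N$ is high, then $\sup(W \cap \gamma) + 1 \in X \cap \gamma
\subseteq N$.

\bigskip

\emph{Case 2:} $\gamma \in K \in B$, and $W$ is either $Z$ or a model in $A$ with $\gamma \notin W$.
We show that $K$ bounds $W$ at $\gamma$. Note that $\gamma \in X$.

Let $\beta \in W \cap \gamma$ and $\beta' := \min((X \cap \kappa) \setminus \beta) \le \gamma$.
If $\beta < \beta'$, then $X \in A$, $\cf(\beta') > \omega$, and $X$ does not bound $W$ at $\beta'$.
So by (2), either $\beta' \in Z \cap S$, or $W$ is a model and $\beta' \in W$. In both cases
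$\beta' \ne \gamma$. Thus, whether or not $\beta < \beta'$, the ordinal $\beta'$ lies in
$(Y \cup (X \cap W)) \cap \gamma$.

Since $K$ bounds $Y$ at $\gamma$, it remains to show that $K$ bounds $X \cap W$ at $\gamma$.
If $W = Z$, then $X \cap W \subseteq Y$. If $W$ is a low model, then $X \cap W$ is a model in $B$
which omits $\gamma$. Finally, let $W$ be a high model, with $X \cap W = X \cap V_{\gamma_0}$.
As $\gamma \in X \setminus W$, we have $\gamma_0 \le \gamma$. Now $\gamma_0 \in X \setminus W$, and $X$
does not bound $W$ at $\gamma_0$. So $\gamma_0 \in Z \cap S$ by (2). Therefore
$\gamma_0 \in Y \cap \gamma$, and a bound for $Y$ at $\gamma$ is also a bound for $X \cap W$.
\end{proof}

\bigskip

\part{Distributing models over $\kappa^+$}

\sect{3}{Walks}

From now on we assume $\Box_\kappa$. This section records how walks interact with elementary
substructures.

\begin{notation}
Fix $\vec C = \langle C_\delta : 0 < \delta < \kappa^+ \rangle$ such that
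$C_{\delta+1} = \{\delta\}$, and for limit $\delta$, the set $C_\delta$ is club in $\delta$,
$\ot(C_\delta) \le \kappa$, and $C_\nu = C_\delta \cap \nu$ for all $\nu \in \lim(C_\delta) \cap \delta$.
For $\sigma \le \delta < \kappa^+$, define $\rho_0(\sigma,\delta) \in \kappa^{<\omega}$ by
$\rho_0(\sigma,\sigma) := \emptyset$ and, for $\sigma < \delta$,
$$
\rho_0(\sigma,\delta) := \langle \ot(C_\delta \cap \sigma) \rangle ^\frown
\rho_0(\sigma, \min(C_\delta \setminus \sigma)).
$$
\end{notation}

The sequence $\rho_0(\sigma,\delta)$ determines each step of the walk from $\delta$ to $\sigma$, so
$\rho_0(\cdot,\delta)$ is injective. The definition immediately gives
\begin{align}
\rho_0(\sigma,\delta+1) &= \langle 0 \rangle ^\frown \rho_0(\sigma,\delta)
&& \text{if } \sigma \le \delta, \tag{W1} \\
\rho_0(\sigma,\delta) &= \rho_0(\sigma,\nu)
&& \text{if } \sigma < \nu \in \lim(C_\delta) \cap \delta. \tag{W2}
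\end{align}

\begin{notation}
Fix a sufficiently large regular cardinal $\theta$. A model $\hat X \prec H(\theta)$ is
\emph{suitable} if it contains $\kappa$, $\lhd$, and $\vec C$, and the set $\hat X \cap V_\kappa$
is in $\X \cup \Y$. We always denote this set by the same letter without the hat.
When $\hat X$ is understood, we write $\sigma^* := \min((\hat X \cap \kappa^+) \setminus \sigma)$.
\end{notation}

\begin{lemma}\label{walk}
Let $\hat X$ be suitable, $\delta \in \hat X \cap \kappa^+$, and $\sigma < \delta$.
\begin{enumerate}
\item $\sigma \in \hat X$ iff all terms of $\rho_0(\sigma,\delta)$ are in $X$.
\item If $\sigma \notin \hat X$, then the first term of $\rho_0(\sigma,\sigma^*)$ is not in $X$, and
$\rho_0(\sigma,\delta) = u ^\frown \rho_0(\sigma,\sigma^*)$ for some $u$ all of whose terms are in $X$.
\item If $\sigma \notin \hat X$ is a limit point of $\hat X \cap \kappa^+$, then
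$\rho_0(\xi,\sigma) = \rho_0(\xi,\sigma^*)$ for all $\xi < \sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\rho_0(\cdot,\delta)$ is an injection in $\hat X$.

(2) If $\ot(C_{\sigma^*} \cap \sigma)$ were in $X$, then $\min(C_{\sigma^*} \setminus \sigma)$ would be
in $\hat X \cap [\sigma,\sigma^*)$, which is empty.
We prove the equation by induction on $\delta \in \hat X$. It is trivial for $\delta = \sigma^*$,
so let $\sigma^* < \delta$. If $C_\delta \cap [\sigma,\sigma^*) = \emptyset$, then the first term of
$\rho_0(\sigma,\delta)$ is $\ot(C_\delta \cap \sigma^*) \in X$, and the walk goes next to
$\min(C_\delta \setminus \sigma^*) \in \hat X$. So the inductive hypothesis applies.
Otherwise $\sup(C_\delta \cap \sigma^*)$ is in $\hat X \cap [\sigma,\sigma^*]$, and so equals $\sigma^*$.
Then (W2) gives the equation with $u = \emptyset$.

(3) The ordinal $\sigma^*$ is a limit, and by elementarity $C_{\sigma^*} \cap \hat X$ is cofinal in
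$\hat X \cap \sigma^* = \hat X \cap \sigma$. So $\sigma \in \lim(C_{\sigma^*})$, and (W2) applies.
\end{proof}

\sect{4}{Patterns}

We now let a countable model travel along a walk. It stays intact as long as it contains the terms
of the walk. From then on it is only a set of ordinals, which loses everything below each term.

\begin{definition}
A \emph{tail} of $N \in \X$ is a set $(N \cap \kappa) \setminus \beta$, where $\beta < \kappa$.
A \emph{token} over a set $A \subseteq \X$ is a model in $A$ or a tail of such a model.
For a token $R$ and $j < \kappa$, let
$$
R \cdot j :=
\begin{cases}
R & \text{if $R$ is a model and $j \in R$,} \\
(R \cap \kappa) \setminus j & \text{otherwise.}
\end{cases}
$$
For $u = \langle j_0,\ldots,j_{n-1} \rangle$, let $R \cdot u := (\cdots(R \cdot j_0) \cdots) \cdot j_{n-1}$.
Let $[R]$ be the pair $(\{R\},\emptyset)$ if $R$ is a model, and $(\emptyset,R)$ if $R$ is a tail.
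\end{definition}

Note that $R \cdot 0 = R$, and that $R \cdot u$ is a token over $A$ whenever $R$ is.
We call the pair $(\emptyset,\emptyset)$ \emph{trivial}.

\begin{definition}
For $\xi, \delta < \kappa^+$ and a token $R$ over $A$, the \emph{pattern} $\langle \xi,\delta,R \rangle$
is the function on $\kappa^+$ whose value at $\sigma$ is $[R \cdot \rho_0(\sigma,\delta)]$ if
$\xi \le \sigma < \delta$, and is trivial otherwise. We call $\delta$ its \emph{top}.
A \emph{scheme} over $A$ is a union of finitely many such patterns.
\end{definition}

If $R$ is a token over $\{N\}$ and $u$ has a term above $\sup(N \cap \kappa)$, then $R \cdot u = \emptyset$.
Since $\rho_0(\cdot,\delta)$ is injective, a scheme is nontrivial at fewer than $\kappa$ many coordinates.

The next lemma is the only combinatorial argument about $\kappa^+$ that we need beyond
Lemma \ref{walk}. Say that a set $I \subseteq \kappa^+$ \emph{reaches} $\delta$ if
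$\delta = \sup \{ \sigma + 1 : \sigma \in I \cap \delta \}$.

\begin{lemma}\label{decompose}
Let $I \subseteq \kappa^+$. Every scheme over $A$ agrees on $I$ with a union of finitely many patterns
over $A$ whose tops are reached by $I$.
\end{lemma}

\begin{proof}
It suffices to treat one pattern $\langle \xi,\delta,R \rangle$, and we argue by induction on $\delta$.
If $I$ reaches $\delta$, there is nothing to do. Otherwise fix $\eta < \delta$ with
$I \cap \delta \subseteq \eta$. We show that the pattern agrees on $I$ with a union of finitely many
patterns over $A$ with smaller tops.

If $\delta = \delta_0 + 1$, then $\langle \xi,\delta_0,R \rangle$ works, by (W1).
Suppose that $\delta$ is a limit. Let $\nu$ be the largest limit point of $C_\delta$ which is at most
$\eta$, or $0$ if there is none. Below $\nu$, the pattern agrees with $\langle \xi,\nu,R \rangle$, by (W2).
The set $C_\delta \cap [\nu,\eta)$ is finite, so $\ot(C_\delta \cap \sigma)$ takes only finitely many values
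$j$ for $\sigma \in [\nu,\eta)$. For each such $j$, the ordinals $\sigma < \delta$ with
$\ot(C_\delta \cap \sigma) = j$ form an interval $[\xi_j,\delta_j]$ with $\delta_j \in C_\delta$.
On this interval $\rho_0(\sigma,\delta) = \langle j \rangle ^\frown \rho_0(\sigma,\delta_j)$.
So by (W1), the pattern agrees there with
$$
\langle \max\{\xi,\xi_j\}, \, \delta_j + 1, \, R \cdot j \rangle.
$$
The union of these patterns and $\langle \xi,\nu,R \rangle$ is as required.
\end{proof}

The last two lemmas of this section deal with the coordinates inside and outside a suitable model,
respectively.

\begin{lemma}\label{inside}
Let $\hat X$ be suitable, $\tau \in \hat X \cap \kappa^+$, and $N \in \X$ low for $X$.
Let $f$ be a scheme over $\{N\}$. Then there is a scheme $g \in \hat X$ over $\{X \cap N\}$, trivial from
$\tau$ on, such that $g(\sigma) = f(\sigma)|X$ for all $\sigma \in \hat X \cap \tau$.
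\end{lemma}

\begin{proof}
Let $I := \hat X \cap \tau$. By Lemma \ref{decompose}, we may assume that $f$ is a single pattern
$\langle \xi,\delta,R \rangle$, where $\xi < \delta$ and $I$ reaches $\delta$. Then
$\delta \le \delta^* \le \tau$. The set $R \cap X$ is $X \cap N$ or a tail of it, so it is in $X$. Let
$$
g := \langle \xi^*, \delta^*, R \cap X \rangle \in \hat X.
$$
For $\sigma \in I$, we have $\xi \le \sigma < \delta$ iff $\xi^* \le \sigma < \delta^*$.
Consider such a $\sigma$. Either $\delta = \delta^*$, or $\delta \notin \hat X$ is a limit point of $I$.
So $\rho_0(\sigma,\delta) = \rho_0(\sigma,\delta^*)$ by Lemma \ref{walk}(3). Call this sequence $u$.
Its terms are in $X$, so $(R \cdot u) \cap X = (R \cap X) \cdot u$. Hence $f(\sigma)|X = g(\sigma)$.
\end{proof}

\begin{lemma}\label{outside}
Let $\hat X$ be suitable, $\tau \in \hat X \cap \kappa^+$, and $\sigma \in \tau \setminus \hat X$. Let $m$ be
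the largest term of $\rho_0(\sigma,\sigma^*)$, and put $U := (X \cap \kappa) \setminus m$.
\begin{enumerate}
\item If $X \in \Y$, then $U = \emptyset$. If $X \in \X$, then $U = X \cdot \rho_0(\sigma,\tau)$.
\item If $g \in \hat X$ is a scheme, then $g(\sigma) \subseteq (\emptyset,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from Lemma \ref{walk}(2). For (2), by elementarity $g$ is a union of patterns
$\langle \xi,\delta,R \rangle$ with $\delta$ and $R$ in $\hat X$. Then $R \subseteq X$. If $\sigma < \delta$, then
$\rho_0(\sigma,\delta)$ ends with $\rho_0(\sigma,\sigma^*)$, whose first term is not in $X$.
So $R \cdot \rho_0(\sigma,\delta)$ is a tail, and it has no element below $m$.
\end{proof}

\bigskip

\part{Mitchell's Theorem}

\sect{5}{The ground model}

An inaccessible cardinal $\kappa$ is \emph{greatly Mahlo} if there is a proper normal filter $\mathcal F$ on
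$\kappa$, extending the club filter and containing the set of inaccessibles, such that
$$
T \in \mathcal F \ \Longrightarrow \ \{ \alpha \in T : T \cap \alpha \text{ is stationary in } \alpha \} \in \mathcal F.
$$
This is equivalent to $\kappa$ being $\kappa^+$-Mahlo; see \cite{btw}.
For the rest of the paper, $\kappa$ is greatly Mahlo and $\Box_\kappa$ holds.

The second assumption is harmless. Jensen's poset for adding a $\Box_\kappa$-sequence by initial segments is
$(\kappa+1)$-strategically closed, so it adds no $\kappa$-sequences of ground model sets; see \cite{cummings}.
The filter $\mathcal F$ therefore retains its properties in that extension.

\begin{notation}
For $\tau < \kappa^+$ and $\alpha < \kappa$, let $I_{\tau,\alpha}$ be the set of $\sigma < \tau$ such that all terms of
$\rho_0(\sigma,\tau)$ are less than $\alpha$. Define by recursion on $\tau$:
\begin{align*}
T_\tau &:= \{ \alpha < \kappa : V_\alpha \in \Y, \text{ and } \alpha \in S_\sigma \text{ for all } \sigma \in I_{\tau,\alpha} \}, \\
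S_\tau &:= \{ \alpha \in T_\tau : T_\tau \cap \alpha \text{ is stationary in } \alpha \}.
\end{align*}
\end{notation}

Since $\rho_0(\cdot,\tau)$ is injective, $T_\tau$ is the intersection of the set $\{\alpha : V_\alpha \in \Y\}$ with a
diagonal intersection of earlier sets $S_\sigma$. By induction, $T_\tau$ and $S_\tau$ belong to $\mathcal F$, so they are
stationary. This is the only use of the large cardinal hypothesis beyond inaccessibility.

By Lemma \ref{walk}(1), if $\hat X$ is suitable, $\tau \in \hat X$, and $X = V_\alpha$, then
$\hat X \cap \tau = I_{\tau,\alpha}$. By (W1), $I_{\tau+1,\alpha} = I_{\tau,\alpha} \cup \{\tau\}$ for $\alpha > 0$.

\sect{6}{The forcing poset}

We define the poset, construct its strongly generic conditions, and determine its effect on cardinals.

\begin{definition}
Let $\p$ consist of the pairs $p = (A_p,f_p)$ such that:
\begin{enumerate}
\item $A_p$ is adequate;
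\item $f_p$ is a scheme over $A_p$;
\item for all $\sigma < \kappa^+$, $f_p(\sigma)$ is a local condition for $S_\sigma$.
\end{enumerate}
Let $q \le p$ if $A_p \subseteq A_q$ and $f_p(\sigma) \subseteq f_q(\sigma)$ for all $\sigma$.
For $\tau < \kappa^+$, let $\p_\tau$ be the set of $p \in \p$ such that $f_p$ is trivial from $\tau$ on.
\end{definition}

We write $f_p(\sigma) = (A_p(\sigma),Z_p(\sigma))$, and $p \cup q := (A_p \cup A_q, f_p \cup f_q)$.
If $p \cup q$ is a condition, then it extends $p$ and $q$. Every condition belongs to some $\p_\tau$.
The poset $\p$ is definable from $\kappa$, $\lhd$, and $\vec C$, so it is a member of every suitable model.

\begin{lemma}\label{chain}
Each $\p_\tau$ is a regular suborder of $\p$, and $\p$ is $\kappa^+$-c.c.
Hence if $G$ is generic for $\p$, then every subset of $\kappa \times \kappa$ in $V[G]$ is in $V[G \cap \p_\tau]$
for some $\tau$.
\end{lemma}

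\begin{proof}
Given $p$, let $f$ agree with $f_p$ below $\tau$ and be trivial from $\tau$ on. By Lemma \ref{decompose} with
$I = \tau$, the function $f$ is a scheme over $A_p$, so $(A_p,f) \in \p_\tau$. This condition extends every member of
$\p_\tau$ which $p$ extends. If $q \le (A_p,f)$ is in $\p_\tau$, then $p \cup q$ is a condition, since its value at
each coordinate is that of $p$ or that of $q$. So $\p_\tau$ is a regular suborder.

Schemes have supports of size less than $\kappa$, their values lie in $V_\kappa$, and $\kappa^{<\kappa} = \kappa$.
By the $\Delta$-system lemma, among any $\kappa^+$ many conditions there are two, $p$ and $q$, such that $A_p = A_q$
and $f_p$ and $f_q$ agree wherever both are nontrivial. Then $p \cup q$ is a condition.
\end{proof}

\begin{lemma}\label{extend}
Let $p \in \p$, $\tau < \kappa^+$, and $\beta < \kappa$, where $A_p \subseteq V_\beta$. Then there is $q \le p$ such that
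$\beta \in Z_q(\sigma)$ for all $\sigma \in I_{\tau,\beta}$. If $p \in \p_\tau$, then we can take $q \in \p_\tau$.
\end{lemma}

\begin{proof}
Choose $N \in \X$ containing $A_p$ and $\beta$, and let
$$
q := (A_p \cup \{N\}, \ f_p \cup \langle 0, \tau, (N \cap \kappa) \setminus \beta \rangle).
$$
At each coordinate we have added only ordinals which are at least $\beta$. These do not affect
Definition \ref{local} for models in $V_\beta$, so $q$ is a condition.
\end{proof}

\begin{definition}
Let $X \in \X \cup \Y$ and $\tau < \kappa^+$. A condition $p$ is an \emph{$(X,\tau)$-master} if either:
\begin{enumerate}
\item $X \in A_p$ and $\langle 0,\tau,X \rangle \subseteq f_p$, or
\item $X = V_\alpha$ and $\alpha \in Z_p(\sigma) \cap S_\sigma$ for all $\sigma \in I_{\tau,\alpha}$.
\end{enumerate}
\end{definition}

Any extension of an $(X,\tau)$-master is again one. If $\hat X$ is suitable and $\tau \in \hat X$, then in both cases
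$X$ is a node of $f_p(\sigma)$ for all $\sigma \in \hat X \cap \tau$, by Lemma \ref{walk}(1).

\begin{proposition}\label{master}
Let $\hat X$ be suitable, $\tau \in \hat X \cap \kappa^+$, and $p$ an $(X,\tau)$-master.
\begin{enumerate}
\item There is a unique $p' \in \hat X \cap \p_\tau$ such that $A_{p'} = A_p|X$ and $f_{p'}(\sigma) = f_p(\sigma)|X$ for
all $\sigma \in \hat X \cap \tau$. We call $p'$ the \emph{reduct} of $p$ to $(\hat X,\tau)$.
\item If $q \in \hat X \cap \p_\tau$ and $q \le p'$, then $p \cup q$ is a condition.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $f_p$ as the union of schemes $f_N$ over $\{N\}$, for $N \in A_p$.

We claim that if $N$ is high for $X$ and $\sigma \in \hat X \cap \tau$, then $f_N(\sigma)|X$ is trivial.
Its first component is empty by definition. Write $X \cap N = X \cap V_\gamma$. The second component has the form
$X \cap [\beta,\gamma)$, so if it is nonempty, then $Z_p(\sigma) \cap X \cap \gamma$ is cofinal in $X \cap \gamma$.
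But $X \in A_p(\sigma)$, so by Definition \ref{local}(1) this is a countable set which belongs to $X$.
As $\cf(\gamma) > \omega$, it is bounded by a member of $X \cap \gamma$. This proves the claim.

Apply Lemma \ref{inside} to $f_N$ for each low $N$, and let $g \in \hat X$ be the union of the resulting schemes.
Then $g$ is a scheme over $A_p|X$, it is trivial from $\tau$ on, and $g(\sigma) = f_p(\sigma)|X$ for all
$\sigma \in \hat X \cap \tau$. By Proposition \ref{amalgam}, $g(\sigma)$ is a local condition for $S_\sigma$ for all such
$\sigma$, and hence for all $\sigma < \tau$ by elementarity. By Proposition \ref{adequate}, $p' := (A_p|X,g)$ is a
condition in $\hat X$. Uniqueness also follows by elementarity.

(2) The set $A_p \cup A_q$ is adequate by Proposition \ref{adequate}, and $f_p \cup f_q$ is a scheme over it.
If $\sigma \in \hat X \cap \tau$, then $f_p(\sigma)|X \subseteq f_q(\sigma) \in X$, so $f_p(\sigma) \cup f_q(\sigma)$ is a local
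condition by Proposition \ref{amalgam}. At every other coordinate, $f_q(\sigma) \subseteq f_p(\sigma)$.
This is clear for $\sigma \ge \tau$. For $\sigma \in \tau \setminus \hat X$ it follows from Lemma \ref{outside}, since
$f_p$ includes $\langle 0,\tau,X \rangle$ if $X$ is countable.
\end{proof}

For fixed $\hat X$ and $\tau$, the following rules hold for masters $p$ and $r$. Each is clear at the coordinates in
$\hat X \cap \tau$, and so holds at all coordinates by elementarity.
\begin{itemize}
\item[(R1)] If $r \le p$, then $r' \le p'$.
\item[(R2)] If $p \le h$ and $h \in \hat X \cap \p_\tau$, then $p' \le h$.
\item[(R3)] If $p \cup r$ is a condition, then $(p \cup r)' = p' \cup r'$.
\end{itemize}

\begin{corollary}\label{generic}
Let $\hat X$ be suitable and $\tau \in \hat X \cap \kappa^+$.
\begin{enumerate}
\item If $G$ is generic for $\p$ and $p \in G$ is an $(X,\tau)$-master, then $p' \in G$, and
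$G \cap \hat X \cap \p_\tau$ is a $V$-generic filter on $\hat X \cap \p_\tau$.
\item If $X \in \X$, then every $q \in \hat X \cap \p_\tau$ extends to an $(X,\tau)$-master in $\p_\tau$.
\end{enumerate}
In particular, $\p_\tau$ is proper.
\end{corollary}

\begin{proof}
(1) Let $D$ be dense in $\hat X \cap \p_\tau$. Given $r \le p$, choose $q \in D$ with $q \le r'$. Then $r \cup q$ is a
condition below $r$, $q$, and $p'$. So $G$ meets $D$ and contains $p'$. Any two members of
$G \cap \hat X \cap \p_\tau$ have a common extension $r \le p$ in $G$. Then $r'$ is a common extension of them in
$G \cap \hat X \cap \p_\tau$, by (R2).

(2) The pair $p := (\{X\}, \langle 0,\tau,X \rangle)$ is an $(X,\tau)$-master in $\p_\tau$, and its reduct is the
weakest condition. So $p \cup q$ is as required, by Proposition \ref{master}(2).
\end{proof}

To preserve $\kappa$, we use chains of suitable models.

\begin{notation}\label{tower}
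A \emph{$\tau$-chain} is an increasing and continuous sequence $\langle \hat Q_\beta : \beta \le \kappa \rangle$ of
elementary substructures of $H(\theta)$ which contain $\kappa$, $\lhd$, $\vec C$, and $\tau$, such that
$V_\beta \subseteq \hat Q_\beta$ and $|\hat Q_\beta| \le |V_\beta| + \aleph_0$. Its \emph{club} is the set
$E := \{ \beta < \kappa : \hat Q_\beta \cap V_\kappa = V_\beta \}$.
\end{notation}

Any given member of $H(\theta)$ belongs to the first model of some $\tau$-chain.
If $\alpha \in E$ is inaccessible, then $\hat Q_\alpha$ is suitable and $E \cap \alpha$ is club in $\alpha$.
Since $|\p_\tau| = \kappa$, we have $\p_\tau \subseteq \hat Q_\kappa$.

\begin{proposition}\label{regular}
Given a $\tau$-chain with club $E$, let $\alpha \in E \cap S_\tau$ or $\alpha = \kappa$. Then
$\q := \hat Q_\alpha \cap \p_\tau$ forces that $\alpha$ is regular.
\end{proposition}

\begin{proof}
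Let $q \in \q$, and let $\dot e$ be a $\q$-name for a function from some $\mu < \alpha$ into $\alpha$.
Since $\alpha$ is inaccessible, there are club many $\beta \in E \cap \alpha$ such that $q \in \hat Q_\beta$ and, for each
$i < \mu$, densely many conditions of $\hat Q_\beta \cap \p_\tau$ force in $\q$ that $\dot e(i) < \beta$.
As $T_\tau \cap \alpha$ is stationary in $\alpha$, we can fix such a $\beta$ in $T_\tau$.

By Lemma \ref{extend} and the elementarity of $\hat Q_\alpha$, there is a $(V_\beta,\tau)$-master $p \le q$ in $\q$.
Given $r \le p$ in $\q$ and $i < \mu$, choose $h \in \hat Q_\beta \cap \p_\tau$ which forces $\dot e(i) < \beta$ and extends
the reduct of $r$ to $(\hat Q_\beta,\tau)$. Then $r \cup h \in \q$ by Proposition \ref{master}(2).
So $p$ forces that $\dot e$ is bounded by $\beta$.
\end{proof}

\begin{corollary}\label{cardinals}
The poset $\p$ preserves $\omega_1$ and forces that $\kappa = \omega_2$.
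\end{corollary}

\begin{proof}
Each $\p_\tau$ preserves $\omega_1$ and the regularity of $\kappa$, by Corollary \ref{generic} and
Proposition \ref{regular}. By Lemma \ref{chain}, so does $\p$.

Let $G$ be generic and $\mu < \kappa$. Consider the sets $N \cap \mu$, where $\mu \in N \in A_p$ for some $p \in G$.
They cover $\mu$, since $(A_p \cup \{N\},f_p)$ is a condition whenever $A_p \in N \in \X$.
They are linearly ordered by inclusion. For if $M$ and $N$ are two such models, then $M \cap N$ contains $\mu$ and is an
initial part of one of them, say $M$, so $M \cap \mu \subseteq N$. The union of a chain of countable sets has size at most
$\omega_1$. Hence $|\mu| \le \omega_1$ in $V[G]$.
\end{proof}

\sect{7}{The final argument}

Fix a generic filter $G$ on $\p$. We first describe the clubs which $G$ adds, and then show that their points of
cofinality $\omega_1$ are not approachable.

\begin{notation}
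For $\tau < \kappa^+$, let $D_\tau$ be the set of $\beta < \kappa$ for which some $p \in G$ satisfies
$\beta \in Z_p(\sigma)$ for all $\sigma \in I_{\tau+1,\beta}$.
\end{notation}

By Lemma \ref{extend}, $D_\tau$ is unbounded in $\kappa$.

\begin{lemma}\label{closure}
Let $\alpha < \kappa$ be a limit point of $D_\tau$ which has uncountable cofinality in $V$.
Then $\alpha \in S_\tau$, and $G$ contains a $(V_\alpha,\tau)$-master.
\end{lemma}

\begin{proof}
By Corollary \ref{generic}(2) and density, there are $\upsilon > \tau$ and a countable suitable $\hat M \in V$ containing
$\alpha$, $\tau$, and $\upsilon$, such that $G$ contains an $(M,\upsilon)$-master. Choose $\beta \in D_\tau$ with
$\sup(M \cap \alpha) \le \beta < \alpha$, and choose an $(M,\upsilon)$-master $p \in G$ which witnesses that
$\beta \in D_\tau$. Let $\sigma \in I_{\tau+1,\alpha}$.

Suppose that $\sigma \in \hat M$. Then the terms of $\rho_0(\sigma,\tau+1)$ are in $M \cap \alpha$, so
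$\sigma \in I_{\tau+1,\beta}$ and $\beta \in Z_p(\sigma)$. Thus $M \in A_p(\sigma)$ does not bound $Z_p(\sigma)$ at $\alpha$.
By Definition \ref{local}(2), $\alpha \in Z_p(\sigma) \cap S_\sigma$. Taking $\sigma = \tau$, we get that
$\alpha \in S_\tau \subseteq T_\tau$.

Suppose that $\sigma \notin \hat M$. Then $\sigma \in I_{\tau,\alpha}$, so $\alpha \in S_\sigma$ because $\alpha \in T_\tau$.
By Lemma \ref{walk}(2), $\rho_0(\sigma,\sigma^*)$ is a final segment of $\rho_0(\sigma,\tau+1)$, so its terms are less
than $\alpha$. By Lemma \ref{outside}(1), $\alpha \in M \cdot \rho_0(\sigma,\upsilon) \subseteq Z_p(\sigma)$.

Therefore $p$ is a $(V_\alpha,\tau)$-master.
\end{proof}

\begin{thm}\label{main}
Suppose that $\kappa$ is greatly Mahlo and $\Box_\kappa$ holds. Then $\p$ forces that $\kappa = \omega_2$ and that
every subset of $\omega_2 \cap \cof(\omega_1)$ which belongs to $I[\omega_2]$ is nonstationary.
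\end{thm}

\begin{proof}
By Corollary \ref{cardinals}, $\kappa = \omega_2$ in $V[G]$. Let $\vec a = \langle a_i : i < \kappa \rangle$ be a sequence of
subsets of $\kappa$ in $V[G]$. By Lemma \ref{chain}, there are $\tau < \kappa^+$ and a sequence
$\langle \dot a_i : i < \kappa \rangle \in V$ of nice $\p_\tau$-names for these sets. In $V$, fix a $\tau$-chain whose first
model contains this sequence, and let $E$ be its club. We show that no $\alpha \in E \cap \lim(D_\tau)$ which has
cofinality $\omega_1$ in $V[G]$ is in $S_{\vec a}$. Since $E \cap \lim(D_\tau)$ is club in $\kappa$, this proves the theorem.

Suppose that $\alpha$ is a counterexample. Let $c \in V[G]$ be a cofinal subset of $\alpha$ of order type $\omega_1$, all of
whose proper initial segments are in $\{ a_i : i < \alpha \}$. By Lemma \ref{closure}, $\alpha \in S_\tau$, and there is a
$(V_\alpha,\tau)$-master $p \in G$. Let $\hat Q := \hat Q_\alpha$ and $H := G \cap \hat Q \cap \p_\tau$.
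By Corollary \ref{generic}(1) and Proposition \ref{regular}, $H$ is $V$-generic on $\hat Q \cap \p_\tau$ and $\alpha$ is
regular in $V[H]$. As $\alpha > \omega_1$, it follows that
$$
c \notin V[H].
$$
For $q \le p$, let $q'$ denote the reduct of $q$ to $(\hat Q,\tau)$. Recall that $q \in G$ implies $q' \in H$.

Choose $\upsilon \ge \tau$ such that $p \in \p_\upsilon$ and $c$ has a nice $\p_\upsilon$-name $\dot c$.
From now on, forcing refers to $\p_\upsilon$, and we write $G_\upsilon := G \cap \p_\upsilon$.
By Corollary \ref{generic}(2) and density, there are a countable suitable $\hat M \in V$ containing $p$, $\dot c$, $\hat Q$,
$\alpha$, $\tau$, and $\upsilon$, and an $(M,\upsilon)$-master $r \le p$ in $G_\upsilon$.
Let $\mu := \sup(M \cap \alpha) < \alpha$. Extending $r$ within $G_\upsilon$, we may assume that for some $i < \alpha$,
$$
r \Vdash \dot c \cap \mu = \dot a_i.
$$
Let $s$ be the reduct of $r$ to $(\hat M,\upsilon)$. Then $s \in G_\upsilon \cap \hat M$, and $s \le p$ by (R2).

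We claim that there are $\xi < \alpha$ and $q_0, q_1 \le s$ in $\p_\upsilon$ such that
$$
q_0', q_1' \in H, \quad q_0 \Vdash \xi \notin \dot c, \quad \text{and} \quad q_1 \Vdash \xi \in \dot c.
$$
Indeed, each statement $\xi \in \dot c$ is decided correctly by some $q \le s$ in $G_\upsilon$, and this $q$ satisfies
$q' \in H$. So if the claim failed, then $c$ would be the set of $\xi < \alpha$ such that some $q \le s$ in $\p_\upsilon$ with
$q' \in H$ forces $\xi \in \dot c$. But that set is in $V[H]$.

By Corollary \ref{generic}(1), $r$ is an $(\hat M,\p_\upsilon)$-generic condition. So
$\hat M[G_\upsilon] \prec H(\theta)[G_\upsilon]$ and $\hat M[G_\upsilon] \cap V = \hat M$. The parameters of the claim,
including $H$ and the map $q \mapsto q'$, are in $\hat M[G_\upsilon]$. We can therefore choose $\xi$, $q_0$, and $q_1$ in
$\hat M$. Then $\xi < \mu$. By Proposition \ref{master}(2) for $\hat M$, both $r \cup q_0$ and $r \cup q_1$ are conditions.

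Since $\xi$ and $\dot a_i$ are in $\hat Q$, the genericity of $H$ gives $h \in H$ which extends $r'$, $q_0'$, and $q_1'$ and
decides whether $\xi \in \dot a_i$. By (R3), $h$ extends both $(r \cup q_0)'$ and $(r \cup q_1)'$.
So by Proposition \ref{master}(2) for $\hat Q$, both
$$
r \cup q_0 \cup h \quad \text{and} \quad r \cup q_1 \cup h
$$
are conditions in $\p_\upsilon$. Each forces that $\dot c \cap \mu = \dot a_i$. They agree on whether $\xi \in \dot a_i$ and
disagree on whether $\xi \in \dot c$, which is a contradiction.
\end{proof}

As noted in Section 5, $\Box_\kappa$ can be forced while keeping $\kappa$ greatly Mahlo. So we obtain Mitchell's theorem.

\begin{corollary}
If $\kappa$ is greatly Mahlo, then in some generic extension $\kappa = \omega_2$ and $I[\omega_2]$ contains no stationary
subset of $\omega_2 \cap \cof(\omega_1)$.
\end{corollary}

\begin{thebibliography}{10}

\bibitem{btw}
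J.~Baumgartner, A.~Taylor, and S.~Wagon.
\newblock On splitting stationary subsets of large cardinals.
\newblock {\em J. Symbolic Logic}, 42(2):203--214, 1977.

\bibitem{cummings}
J.~Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}, pages 775--883. Springer, 2010.

\bibitem{friedman}
S.D. Friedman.
\newblock Forcing with finite conditions.
\newblock In {\em Set Theory: Centre de Recerca Matem\`atica, Barcelona, 2003--2004},
pages 285--295. Birkh\"auser, 2006.

\bibitem{gk}
T.~Gilton and J.~Krueger.
\newblock Mitchell's theorem revisited.
\newblock {\em Ann. Pure Appl. Logic}, 168, 2017. arXiv:1506.01983.

\bibitem{adequate}
J.~Krueger.
\newblock Forcing with adequate sets of models as side conditions.
\newblock {\em Math. Log. Q.}, 63, 2017.

\bibitem{maximal}
J.~Krueger.
\newblock The approachability ideal without a maximal set.
\newblock {\em Ann. Pure Appl. Logic}, 170, 2019. arXiv:1607.04772.

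\bibitem{mitchellweak}
W.~Mitchell.
\newblock A weak variation of {S}helah's {$I[\omega_2]$}.
\newblock {\em J. Symbolic Logic}, 69(1):94--100, 2004.

\bibitem{mitchell}
W.~Mitchell.
\newblock {$I[\omega_2]$} can be the nonstationary ideal on {${\rm Cof}(\omega_1)$}.
\newblock {\em Trans. Amer. Math. Soc.}, 361(2):561--601, 2009.

\bibitem{mv}
R.~Mohammadpour and B.~Veli\v{c}kovi\'{c}.
\newblock Guessing models and the approachability ideal.
\newblock {\em J. Math. Log.}, 21, 2021. arXiv:1802.10125.

\bibitem{neeman}
I.~Neeman.
\newblock Forcing with sequences of models of two types.
\newblock {\em Notre Dame J. Form. Log.}, 55(2):265--298, 2014.

\bibitem{shelah}
S.~Shelah.
\newblock Reflecting stationary sets and successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 31(1):25--53, 1991.

\bibitem{todor}
S.~Todor\v{c}evi\'{c}.
\newblock A note on the proper forcing axiom.
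\newblock In {\em Axiomatic Set Theory (Boulder, Colo., 1983)}, volume~31 of
{\em Contemp. Math.}, pages 209--218. Amer. Math. Soc., 1984.

\bibitem{walks}
S.~Todor\v{c}evi\'{c}.
\newblock {\em Walks on Ordinals and Their Characteristics}, volume 263 of
{\em Progress in Mathematics}.
\newblock Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
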